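# The diffusion expansion of damped waves: sharp constants, exponential accuracy and general damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobajima proved that finite-energy solutions of $u''+u'+Au=0$ have a parabolic expansion to every order $n$, with unspecified constants $C_n$. We show that the best constant is comparable to $4^n(n!)^2$. The upper bound holds, with an absolute prefactor, for $u''+Bu'+Au=0$ with any symmetric damping $B\ge1$, which may be unbounded and need not commute with $A$. Truncation at order $\lceil t/2\rceil$ leaves an error $O(e^{-t/2})$, which is optimal. For $B=1$ we identify this error to leading order. Finally, we characterize the dampings $B\ge0$ for which the expansion holds to all orders.

## 1. Introduction

### 1.1 Known results

Let $A\ge0$ be selfadjoint in a Hilbert space $H$. Let $u$ solve $u''+u'+Au=0$ with data $U_0=(u_0,u_1)\in\operatorname{dom}(A^{1/2})\times H$. Put $E(u;t)=\|u'(t)\|^2+\|A^{1/2}u(t)\|^2$ and $V_n=\sum_{0\le k<n}v_k$, where
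$$v_k(t)=A^k\Bigg(\sum_{j=0}^k\binom{2k}{k+j}\frac{(-tA)^j}{j!}e^{-tA}(u_0+u_1)-\sum_{j=0}^{k-1}\binom{2k-1}{k+j}\frac{(-tA)^j}{j!}e^{-tA}u_0\Bigg).\tag{1}$$
Sobajima [S2, Theorem 1.1] proved that for every $n\ge0$,
$$\|u(t)-V_n(t)\|^2+tE(u-V_n;t)\le C_n\,t^{-2n}\|U_0\|^2,\qquad t\ge1.\tag{2}$$
This extends the first-order results [IN, CH], the Euclidean expansion [T], and the expansion for regular data [S1].

For a damping $B$ not commuting with $A$, the closest results are the following.

- Radu, Todorova and Yordanov [RTY] obtained diffusion estimates and higher-order approximations.
- Nishiyama [N] proved the first-order estimate for bounded $B\ge c>0$ with $B^{\pm1/2}$ bounded on $\operatorname{dom}A$. He also treated a Euclidean example under geometric control.
- Sobajima and Wakasugi [SW] obtained higher-order expansions for a class of space-dependent dampings, under additional assumptions on the data.
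- Arnal, Gerhat, Royer and Siegl [AGRS] proved sharp decay rates for unbounded damping.
- Król, Latushkin and Tomilov [KLT] allow bounded, possibly degenerate $B$ on Banach spaces. They compare $u$ with one parabolic solution, with errors $t^{-1}$ and $t^{-2}$ on suitable classes of data. We do not treat their nonsymmetric setting.

These results have polynomial errors. To my knowledge, neither the growth of $C_n$ nor an exponentially accurate form of (2) was known, even for $B=1$.

### 1.2 Setting

We take $H$ complex; the real case follows by complexification. Let $a,b$ be nonnegative Hermitian forms on a dense subspace $X\subset H$, with seminorms $|\cdot|_a,|\cdot|_b$. Assume that $X$ is complete for
$$\|w\|_X^2=\|w\|^2+|w|_a^2+|w|_b^2 .$$
Identify $X\subset H\subset X^*$, where $X^*$ is the antidual, and let $A,B:X\to X^*$ represent $a,b$. We study
$$u''+Bu'+Au=0,\qquad U_0=(u_0,u_1)\in\mathcal H=X\times H.$$

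Let $\mathcal L(w,z)=(z,-Aw-Bz)$ on $\{(w,z)\in X\times X:Aw+Bz\in H\}$. Then $\mathcal L-\frac12$ is dissipative, and $1-\mathcal L$ is onto by Lax–Milgram. Hence $\mathcal L$ generates a $C_0$-semigroup. Write $U(t)=e^{t\mathcal L}U_0=(u(t),u'(t))$ and $E(u;t)=\|u'\|^2+|u|_a^2$. Classical solutions satisfy $E'=-2|u'|_b^2$. Integrating $u'$ therefore gives, with an absolute constant,
$$\|e^{t\mathcal L}\|\le C(1+t).\tag{3}$$

The profiles are defined under the condition
$$|w|_a^2+|w|_b^2\ge c_0\|w\|^2\quad(w\in X)\quad\text{for some }c_0>0.\tag{C}$$
Put $Q=Q(\lambda)=\lambda B+A$. On $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$ we have
$$|\langle Qw,w\rangle|\ge\tfrac13\big(|\lambda||w|_b^2+|w|_a^2\big),\tag{4}$$
so $Q:X\to X^*$ is invertible there. Define
$$T=-\lambda^2Q^{-1},\qquad g=u_1-\lambda^{-1}Au_0,$$
$$\hat v_0=Q^{-1}(Bu_0+u_1)=\lambda^{-1}u_0+Q^{-1}g,\qquad \hat v_k=T^kQ^{-1}g\quad(k\ge1).$$
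Let $\lambda_0=(-1+i)/2$. Let $\Lambda$ consist of the rays $r\bar\lambda_0$ and $r\lambda_0$, $r>0$, oriented upwards, with a small circular indentation to the right of $0$. Set
$$v_k(t)=\frac1{2\pi i}\int_\Lambda e^{\lambda t}\hat v_k\,d\lambda,\qquad V_n=\sum_{0\le k<n}v_k,\qquad \mathbf V_n=(V_n,V_n').$$
For $t>0$ these profiles solve the parabolic equations $Bv_0'+Av_0=0$ and $Bv_k'+Av_k=-v_{k-1}''$.

If $B=1$, they are exactly the profiles (1). This is clear for $k=0$. For $k\ge1$,
$$\hat v_k=(-1)^k\big[\lambda^{2k}(\lambda+A)^{-k-1}(u_0+u_1)-\lambda^{2k-1}(\lambda+A)^{-k}u_0\big],$$
and the spectral theorem, the residue theorem and Leibniz's rule give (1).

### 1.3 New results

Throughout, $m=\lceil t/2\rceil$ and $\omega_\alpha=\omega_\alpha(t)=\big(\frac{2\alpha}{et}\big)^\alpha$, with $\omega_0=1$.

**Theorem 1.** *Assume $|w|_b\ge\|w\|$ on $X$. There is an absolute constant $C$, independent of $H,a,b,n,t$, such that for all $U_0\in\mathcal H$, $n\ge0$ and $t\ge1$,*
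$$|u(t)-V_n(t)|_b\le C\omega_n\|U_0\|,\qquad E(u-V_n;t)^{1/2}\le C\omega_{n+1/2}\|U_0\|.\tag{5}$$
*In particular, (2) holds with $C_n=C\,4^n(n!)^2$. Moreover,*
$$\|U(t)-\mathbf V_{\lceil t/2\rceil}(t)\|_{\mathcal H}\le Ce^{-t/2}\|U_0\|.\tag{6}$$

Rescaling time covers every damping bounded below by a positive constant. An example is
$$u_{tt}-\Delta u+\beta(x)u_t-\operatorname{div}(\kappa(x)\nabla u_t)=0$$
on any open set, with Dirichlet conditions, $1\le\beta\in L^1_{\rm loc}$ and $0\le\kappa\in L^\infty$.

**Theorem 2.** *Let $B=1$.*

*(a) If $A$ is unbounded, then $\sup_{\|U_0\|\le1}E(u-V_n;t)\ge e^{-t}$ for all $n\ge0$ and $t\ge1$. Thus no truncation rule improves the rate in (6). The best constant in (2) lies between two positive absolute multiples of $4^n(n!)^2$.*

*(b) For any $A\geq 0$, let $\Pi=\mathbf 1_{(1/2,\infty)}(A)+\frac12\mathbf 1_{\{1/2\}}(A)$, acting componentwise. For every $U_0\in\mathcal H$,*
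$$U(t)=\mathbf V_{\lceil t/2\rceil}(t)+\Pi U(t)+o(e^{-t/2})\quad\text{in }\mathcal H\text{ as }t\to\infty.$$

Modes oscillate as soon as their spectral parameter exceeds $1/4$. By (b), the parabolic series also reproduces the oscillating modes in $(1/4,1/2)$.

**Theorem 3.** *For arbitrary $a,b$ as in §1.2, the following are equivalent.*

1. *$\sup_{\|U_0\|\le1}E(u;t)\to0$ as $t\to\infty$.*
2. *(C) holds, $iy-\mathcal L$ is invertible for all real $y\ne0$, and $\sup_{|y|\ge1}\|(iy-\mathcal L)^{-1}\|<\infty$.*
3. *(C) holds, and for every $n\ge0$ there is $C_n$ such that (2) holds for all $U_0\in\mathcal H$.*

*In this case there are $\theta,c,K>0$ such that $\|U(t)-\mathbf V_{\lceil\theta t\rceil}(t)\|_{\mathcal H}\le Ke^{-ct}\|U_0\|$ for $t\ge1$.*

The comparison of the two resolvents and the splitting of the contour follow the approach of [N]. Truncation at the least term, and Stokes jumps such as that of $\Pi$, are classical themes; see [B]. The main work is to prove (6) without even a logarithmic loss when $A$ and $B$ do not commute. There the following classical representations [KK] replace the spectral theorem.

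**(St)** Let $f$ be holomorphic on $\mathbb C\setminus(-\infty,0]$, with $\operatorname{Im}f\le0$ in the upper half-plane, $f\ge0$ on $(0,\infty)$, and $f(+\infty)=0$. Then $f(z)=\int_{[0,\infty)}(z+s)^{-1}d\sigma(s)$ for a unique positive measure $\sigma$.

**(Ne)** Let $f$ be holomorphic in the upper half-plane, with $\operatorname{Im}f\le0$ and $f(iy)$ bounded as $y\to\infty$. Then
$$f(z)=c+\int_{\mathbb R}\Big(\frac1{z+s}-\frac s{1+s^2}\Big)d\nu(s),$$
where $c\in\mathbb R$, $\nu\ge0$ and $\int(1+s^2)^{-1}d\nu=-\operatorname{Im}f(i)$.

## 2. Preliminaries

From now on $\|U_0\|\le1$ and $t\ge1$. The letter $C$ denotes absolute constants. Put
$$P=\lambda^2+\lambda B+A,\qquad R(\lambda)=(\lambda-\mathcal L)^{-1},\qquad Jw=(w,\lambda w).$$
If $\lambda\ne0$ and $P:X\to X^*$ is invertible, then $R(\lambda)$ exists, and substitution shows that
$$R(\lambda)U_0=(\lambda^{-1}u_0,0)+JP^{-1}g.\tag{7}$$

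Assume (C). In this section $K$ depends only on $c_0$. By (4), on $\Sigma$,
$$\|Q^{-1}f\|_X\le K(1+|\lambda|^{-1})\|f\|_{X^*},\qquad |Q^{-1}f|_a\le K(1+|\lambda|^{-1/2})\|f\|_{X^*}.\tag{8}$$
Taking the indentation of radius $1/t$ gives
$$\|v_0(t)\|_X^2+tE(v_0;t)\le K.\tag{9}$$
For small $\lambda\in\Sigma$, (8) also shows that $P=Q(1-T)$ is invertible and
$$\|T\|_{X\to X}\le K|\lambda|,\qquad |Tf|_a\le K|\lambda|^{3/2}\|f\|_X,\qquad \|Q^{-1}g\|_X+\|P^{-1}g\|_X\le \frac K{|\lambda|}.\tag{10}$$
The last bound uses $Q^{-1}g=\hat v_0-u_0/\lambda$. Thus $\hat v_k$ and $T^kP^{-1}g$ are bounded near $0$ for $k\ge1$, and we may remove the indentation when integrating them.

Let $\Lambda_1$ be the part of $\Lambda$ between $r_1\bar\lambda_0$ and $r_1\lambda_0$. Here $r_1>0$ is such that $P$ is invertible for $\lambda\in\Sigma$ with $|\lambda|\le r_1|\lambda_0|$. Put
$$U^{\rm low}(t)=\frac1{2\pi i}\int_{\Lambda_1}e^{\lambda t}R(\lambda)U_0\,d\lambda,\qquad S_n=\sum_{0\le k<n}T^kQ^{-1}.$$
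We have $P^{-1}-S_n=T^nP^{-1}$ and $\int_\Lambda e^{\lambda t}d\lambda=0$. Hence, for $n\ge1$,
$$2\pi i\,(U^{\rm low}-\mathbf V_n)=\int_{\Lambda_1}e^{\lambda t}JT^nP^{-1}g\,d\lambda-\int_{\Lambda\setminus\Lambda_1}e^{\lambda t}\big[JS_ng+(\lambda^{-1}u_0,0)\big]d\lambda.\tag{11}$$

Finally, set
$$\gamma_\beta=\int_0^\infty r^{\beta-1}e^{-rt/2}dr=\Gamma(\beta)(2/t)^\beta.$$

**Lemma 4.** *We have $\gamma_m\le Ct^{-1/2}e^{-t/2}$. For $\alpha\ge1$ we have $e^{-t/2}\le\omega_\alpha$ and $\sum_\beta\gamma_\beta\le C\omega_\alpha$. The sum is over $\beta\in\{\frac12,1,\frac32,\dots\}$ between $\alpha$ and $m$, endpoints included.*

*Proof.* The function $\alpha\mapsto\log\omega_\alpha$ has second derivative $1/\alpha$ and attains its minimum $-t/2$ at $\alpha=t/2$. Stirling's formula gives $\gamma_\beta\le C\beta^{-1/2}\omega_\beta$ for $\beta\ge\frac12$. Consequently $\gamma_\beta\le Ct^{-1/2}e^{-t/2}$ for $t/2\le\beta\le m$. This range contains at most three terms of the sum.

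Every other $\beta$ in the sum lies between $\alpha$ and $t/2$. Taylor's formula at $\beta$ then gives
$$\gamma_\beta\le C\omega_\alpha\,\beta^{-1/2}\exp\Big(-\frac{(\alpha-\beta)^2}{2\max(\alpha,\beta)}\Big).$$
On the ranges $\beta\le\alpha/2$, $\alpha/2<\beta\le2\alpha$ and $\beta>2\alpha$, the exponential is at most $e^{-\alpha/8}$, $e^{-(\alpha-\beta)^2/(4\alpha)}$ and $e^{-\beta/8}$, respectively. Each range contributes at most $C\omega_\alpha$. ∎

## 3. Proof of Theorem 1

Here (C) holds with $c_0=1$, so the constants of §2 are absolute.

### Step 1. Reduction to (6)

On the two rays, $|\operatorname{Im}\lambda|=r/2$ and $|\lambda|^2=r^2/2$. Let $f\in H$ and $w=Tf$, so that $\langle Qw,w\rangle=-\lambda^2\langle f,w\rangle$. Taking imaginary parts, and then using (4), gives
$$\|Tf\|\le|Tf|_b\le r\|f\|,\qquad |Tf|_a\le Cr^{3/2}\|f\|.\tag{12}$$
Since $|\langle Bu_0+u_1,w\rangle|\le2|w|_b$, (4) gives $|\hat v_0|_b\le C/r$ and $|\hat v_0|_a\le Cr^{-1/2}$. In particular $\|Q^{-1}g\|\le C/r$. Therefore
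$$|\hat v_k|_b\le Cr^{k-1},\qquad|\hat v_k|_a\le Cr^{k-1/2}\qquad(k\ge0).\tag{13}$$
Integrating, we get
$$|v_k|_b\le C\gamma_k,\qquad |v_k|_a\le C\gamma_{k+1/2},\qquad\|v_k'\|\le C\gamma_{k+1}\qquad(k\ge1).\tag{14}$$

Suppose (6) is known, and let $n\ge1$. Up to sign, $V_n-V_m$ is the sum of the $v_k$ with $\min(n,m)\le k<\max(n,m)$. Each such $k$ lies between $n$ and $m$, and both $k+\frac12$ and $k+1$ lie between $n+\frac12$ and $m$. So (5) follows from (6), (14) and Lemma 4. The case $n=0$ follows from the case $n=1$ and (9). Stirling's formula then gives (2) with $C_n=C4^n(n!)^2$.

It remains to prove (6). For $t\le16$ it follows from (3), (9) and (14). Assume $t\ge16$, and fix
$$r_1=1-1/t.$$

We will use an auxiliary family of operators. Put $D=B-1\ge0$. For $\operatorname{Im}z>0$ and $\operatorname{Im}\mu>0$, the number $q=\langle(z+\mu D+A)w,w\rangle$ satisfies
$$\operatorname{Im}z\,\|w\|^2+\operatorname{Im}\mu\,\langle Dw,w\rangle\le|q|,\qquad |w|_a^2\le|q|+|\operatorname{Re}z|\|w\|^2+|\operatorname{Re}\mu|\langle Dw,w\rangle.$$
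By Lax–Milgram, $G(z,\mu)=(z+\mu D+A)^{-1}$ exists. It is holomorphic in $(z,\mu)$, satisfies $\operatorname{Im}\langle G\phi,\phi\rangle\le0$ for $\phi\in X^*$, and obeys
$$\|G\|_{H\to H}\le\frac1{\operatorname{Im}z},\qquad\|G\|_{X^*\to X}\le1+\frac{2+|\operatorname{Re}z|}{\operatorname{Im}z}+\frac{1+|\operatorname{Re}\mu|}{\operatorname{Im}\mu}.\tag{15}$$
We also use the scalar notation
$$\zeta=\lambda^2+\lambda,\qquad \tau=-\frac{\lambda^2}{\lambda+s},\qquad p=\zeta+s=(\lambda+s)(1-\tau).$$

### Step 2. High frequencies

**Lemma 5.** $\|U(t)-U^{\rm low}(t)\|_{\mathcal H}\le Ce^{-t/2}$.

*Proof.* The map $\lambda\mapsto\zeta$ sends $\{\operatorname{Re}\lambda>-\frac12\}\setminus(-\frac12,0]$ conformally onto $\mathbb C\setminus(-\infty,0]$ and preserves the sign of the imaginary part. On this domain $P=\zeta+\lambda D+A$ is invertible: use $G(\zeta,\lambda)$ above the real axis, adjoints below it, and positivity for $\lambda>0$. In particular $U^{\rm low}$ is defined.

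For $\phi\in H$ and $\lambda>0$ we have $0\le\langle P^{-1}\phi,\phi\rangle\le\|\phi\|^2/\zeta$. For $\lambda\ge1$ we have $\|P^{-1}\|_{X^*\to X}\le1$. By density, $\langle P^{-1}\phi,\phi\rangle\to0$ as $\lambda\to+\infty$ for every $\phi\in X^*$.

Apply (St) in the variable $\zeta$ and polarize. This gives
$$\langle P^{-1}\phi,\psi\rangle=\int_{[0,\infty)}\frac{d\sigma_{\phi,\psi}(s)}{\lambda^2+\lambda+s}.$$
Setting $\lambda=1$, and letting $\lambda\to\infty$, we obtain respectively
$$\int\frac{d\sigma_{\phi,\phi}}{2+s}\le\|\phi\|_{X^*}^2,\qquad \int d\sigma_{\phi,\phi}\le\|\phi\|^2\quad\text{if }\phi\in H.$$
By uniqueness, $\sigma_{\phi,\psi}$ is sesquilinear in $(\phi,\psi)$. Since $\sigma_{\phi,\phi}\ge0$, Cauchy–Schwarz gives
$$\int|f_1f_2|\,d|\sigma_{\phi,\psi}|\le\|f_1\|_{L^2(\sigma_{\phi,\phi})}\|f_2\|_{L^2(\sigma_{\psi,\psi})}.$$

Let $\ell(w,z)=\langle w,\psi_0\rangle+\langle z,\psi_1\rangle$, where $\|\psi_0\|_{X^*}\le1$ and $\|\psi_1\|\le1$. By (7),
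$$\ell(R(\lambda)U_0)=\frac{\langle u_0,\psi_0\rangle}\lambda+\sum_{j=-1}^1\int\frac{\lambda^j}p\,d\rho_j(s),$$
where
$$\rho_{-1}=-\sigma_{Au_0,\psi_0},\qquad\rho_0=\sigma_{u_1,\psi_0}-\sigma_{Au_0,\psi_1},\qquad\rho_1=\sigma_{u_1,\psi_1}.$$
The preceding bounds show that $\int(1+s)^{(j-1)/2}d|\rho_j|\le C$.

Let $k_j(t,s)$ be the inverse Laplace transform of $\lambda^j/p$. Then $k_1=\partial_tk_0$ and $k_{-1}=\int_0^tk_0$. The scalar equation gives $k_1^2+sk_0^2\le1$ and $sk_{-1}=1-k_0-k_1$. Hence $|k_j|\le C(1+t)^2(1+s)^{(j-1)/2}$ at all times. Fubini's theorem and uniqueness of Laplace transforms yield
$$\ell(U(t))=\langle u_0,\psi_0\rangle+\sum_j\int k_j(t,s)\,d\rho_j(s).$$
It therefore suffices to prove
$$\Big|k_j(t,s)-\frac1{2\pi i}\int_{\Lambda_1}e^{\lambda t}\frac{\lambda^j}p\,d\lambda\Big|\le Ce^{-t/2}(1+s)^{(j-1)/2}\qquad(s\ge0),\tag{16}$$
together with the corresponding bound $Ce^{-t/2}$ for the function $1/\lambda$.

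The difference in (16) is an improper integral over the vertical half-lines going up from $r_1\lambda_0$ and down from $r_1\bar\lambda_0$. On them $\operatorname{Re}\lambda=-\frac12+\frac1{2t}$. One integration by parts bounds the difference by $Ct^{-1}e^{-t/2}$ times the total variation of $\lambda^j/p$ on these half-lines.

If $s\le\frac13$, the poles are bounded and stay a fixed distance from the half-lines, so the variation is at most $C$. The same holds for $1/\lambda$.

If $s>\frac13$, use partial fractions. The poles are $-\frac12\pm i\sqrt{s-1/4}$ and possibly $0$, and the residues are at most $C(1+s)^{(j-1)/2}$ in modulus. Each pole $\lambda_*$ is at distance at least $1/(2t)$ from the vertical line. So $(\lambda-\lambda_*)^{-1}$ has variation at most $2\pi t$. This proves (16). ∎

### Step 3. Localization and freezing

We now estimate (11) with $n=m$. The term $(u_0/\lambda,0)$ contributes $O(e^{-t/2})$.

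For $r\le\frac34$, (12) gives $T^mP^{-1}g=\sum_{k\ge m}\hat v_k$, so $\|JT^mP^{-1}g\|_{\mathcal H}\le Cr^{m-1}$ by (13). For $r\ge\frac54$, (13) gives $\|JS_mg\|_{\mathcal H}\le Cr^{m-1}$. These two ranges contribute at most $C\gamma_m\le Ce^{-t/2}$.

There remains $I=[\frac34,\frac54]$. For $r\in I$ and $\lambda=r\lambda_0$, define
$$F(r,\mu)=\begin{cases}(-\lambda^2)^mG(\lambda,\mu)^mG(\zeta,\mu),&r\le r_1,\\[2pt]-\sum_{k=0}^{m-1}(-\lambda^2)^kG(\lambda,\mu)^{k+1},&r>r_1.\end{cases}$$
Then $F(r,\lambda)$ equals $T^mP^{-1}$ in the first case and $-S_m$ in the second. The corresponding operators on the lower ray are their adjoints. In view of the form of $J$ and $g$, it suffices to show
$$\Big\|\int_Ie^{\lambda t}\lambda^jF(r,\lambda)\,dr\Big\|_{X^*\to X}\le Ce^{-t/2},\qquad j=-1,0,1.\tag{17}$$

Let $|\mu-\lambda_0|\le\frac14$. By (15), $\lambda^2G(\lambda,\mu)$ has norm at most $r$ on $H$, and at most $C$ from $X^*$ to $X$. Hence its $k$-th power has norm at most $Cr^k$ on $X$. Also
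$$\zeta=-\tfrac r2+\tfrac i2r(1-r),\tag{18}$$
so $\|G(\zeta,\mu)\|_{X^*\to X}\le C/(1-r)$ for $r\le r_1$. For $r>r_1$ we have $r^m\ge\frac14$, and so $|r-1|\sum_{k<m}r^k=|r^m-1|\le Cr^m$. In both cases,
$$|r-1|\,\|F(r,\mu)\|_{X^*\to X}\le Cr^m.$$
Since $|\lambda-\lambda_0|=|r-1|/\sqrt2<\frac14$, the Schwarz lemma in the variable $\mu$ gives
$$\|F(r,\lambda)-F(r,\lambda_0)\|_{X^*\to X}\le Cr^m.$$
We may therefore replace $F(r,\lambda)$ by $F(r,\lambda_0)$ in (17), at a cost of $C\gamma_m$.

We may also delete the summand $k=0$ for $r>r_1$, since it is bounded and contributes $O(e^{-t/2})$. Call the resulting operator $\widetilde F(r)$.

### Step 4. Reduction to a scalar integral

Put $G_z=G(z,\lambda_0)$ and fix $\phi\in X^*$. By (15), (Ne) applies to $\langle G_z\phi,\phi\rangle$. It gives a positive measure $\nu$ on $\mathbb R$ with
$$\int(1+s^2)^{-1}d\nu\le C\|\phi\|_{X^*}^2.$$
We have $G_z-G_{z'}=(z'-z)G_zG_{z'}$. Taking divided differences gives
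$$\langle G_{z_0}\cdots G_{z_k}\phi,\phi\rangle=\int\frac{d\nu(s)}{(z_0+s)\cdots(z_k+s)}\qquad(k\ge1),$$
first for distinct points and then for all points by continuity. Consequently
$$\langle\widetilde F(r)\phi,\phi\rangle=\int\frac{\tau^m-\mathbf 1_{r>r_1}\tau}{p}\,d\nu(s).$$
For $r>r_1$ the quotient means $-\sum_{k=1}^{m-1}\tau^k/(\lambda+s)$. By Fubini's theorem and polarization, (17) follows from the next lemma.

**Lemma 6.** *For $t\ge16$, $s\in\mathbb R$, $j\in\{-1,0,1\}$ and $\lambda=r\lambda_0$,*
$$\Big|\int_Ie^{\lambda t}\lambda^j\,\frac{\tau^m-\mathbf 1_{r>r_1}\tau}p\,dr\Big|\le\frac{Ce^{-t/2}}{1+s^2}.$$

*Proof.* The left side is continuous in $s$, so we may assume $s\ne\frac12$. We bound $Z=\int_{I'}e^{\lambda t}\lambda^j\tau^kp^{-1}dr$ in the two cases
$$(k,\delta,I')=(m,\,t^{-1/2},\,I)\qquad\text{and}\qquad(k,\delta,I')=(1,\,t^{-1},\,[r_1,\tfrac54]).$$
In both cases $\delta\le\frac14$, $[1-\delta,1+\delta]\subset I'$, and
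$$\int_{I'}e^{-rt/2}r^{k-1}dr\le C\delta e^{-t/2}.\tag{19}$$
For $k=m$ this is Lemma 4, and for $k=1$ it is direct.

On $I$ we have $|\tau|\le r$ and $|\tau|\le C/(1+|s|)$. By (18), $|s-\frac12|\le3|p|$. Hence
$$|Z|\le\frac{C\delta e^{-t/2}}{(1+|s|)\,|s-\frac12|}.$$
This suffices if $|s-\frac12|\ge\delta/4$.

Now let $0<|s-\frac12|<\delta/4$. We claim that
$$|e^{\lambda t}\tau^k|\le Ce^{-t/2}\quad\text{for complex }r\text{ with }|r-1|\le\delta.\tag{20}$$
For $k=1$ this is clear. For $k=m$, note that at $(\lambda,s)=(\lambda_0,\frac12)$,
$$\tau=1,\qquad\partial_\lambda(2\lambda+\log\tau)=2+\frac2{\lambda_0}-\frac1{\lambda_0+\frac12}=0,\qquad\partial_s\log\tau=2i.\tag{21}$$
Thus $\Phi=\log|e^{2\lambda}\tau|$, as a function of complex $\lambda$ and real $s$, has value $-1$ and zero gradient at that point. Its second derivatives are bounded in the region considered, so $\Phi\le-1+C/t$ there. Since $|t-2m|\le2$, (20) follows.

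In the integral $Z$, replace $[1-\delta,1+\delta]$ by a half of the circle $|r-1|=\delta$. On the new path $\delta\le|r-1|\le\frac14$, and therefore
$$|p|=\big|(\lambda-\lambda_0)(\lambda-\bar\lambda_0)+s-\tfrac12\big|\ge\tfrac\delta2-\tfrac\delta4=\tfrac\delta4.$$
The straight parts contribute $O(e^{-t/2})$ by (19), and so does the half-circle by (20). In the disc $|r-1|\le\delta$ we have $|\partial_\lambda p|=|2\lambda+1|\ge\frac12$. Hence any zero of the quadratic $p$ that is crossed contributes a residue $O(e^{-t/2})$, again by (20). ∎

This proves (17), and hence $\|U^{\rm low}-\mathbf V_m\|_{\mathcal H}\le Ce^{-t/2}$. With Lemma 5 we obtain (6), which completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

**(a)** Take $U_0=(0,f)$, where $\|f\|=1$ and $f$ has spectral support in $[M,\infty)$. For fixed $n$ and $t$, (1) shows that $E(V_n;t)\to0$ as $M\to\infty$. On the other hand,
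$$u(t)=e^{-t/2}\,\frac{\sin\big(t\sqrt{A-1/4}\big)}{\sqrt{A-1/4}}\,f,$$
so $E(u;t)\to e^{-t}$. This proves the first assertion. Taking $t=2n+1$ in (2) gives
$$C_n\ge\Big(\frac{2n+1}e\Big)^{2n+1}\ge C^{-1}4^n(n!)^2.$$
Theorem 1 gives the matching upper bound.

**(b)** We have $e^{t/2}(U-\mathbf V_m-\Pi U)=M_t(A)U_0$, where $M_t(s)$ is the corresponding $2\times2$ matrix for the scalar problem $H=\mathbb C$, $A=s$. These matrices are bounded uniformly in $s$ and $t$, for the $\mathcal H$-norm of that problem. This follows from (6) and, for the term $\Pi U$, from the explicit solution for $s\ge\frac12$. By the spectral theorem and dominated convergence, it suffices to treat a fixed scalar $s\ge0$.

In that case $U-\mathbf V_m$ is the sum of all residues of $e^{\lambda t}\tau^mp^{-1}Jg$. The pole $-s$ lies to the left of $\Lambda$. The zeros of $p$ lie to the left of $\Lambda$ if $s<\frac12$, on $\Lambda$ if $s=\frac12$, and to its right if $s>\frac12$. For $s\ge\frac12$ they are simple and $\tau=1$ at both, so by (7) their residues add up to $U(t)$. Hence
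$$U-\mathbf V_m-\Pi U=\frac1{2\pi i}\,\mathrm{p.v.}\!\int_\Lambda e^{\lambda t}\tau^mp^{-1}Jg\,d\lambda.$$

If $s\ne\frac12$, then $|\tau|\le r$ and $|p^{-1}Jg|=O_s(1/r)$ on the rays. The integral is therefore $O_s(\gamma_m)=O_s(t^{-1/2}e^{-t/2})$.

If $s=\frac12$, the same bound covers everything except the polar parts of $p^{-1}Jg$ on $r\in I$. On the upper ray, substitute $r=1+y/\sqrt t$. What remains is a constant vector times
$$e^{\lambda_0t}\ \mathrm{p.v.}\!\int_{|y|\le\sqrt t/4}h_t(y)\frac{dy}y,\qquad h_t(y)=e^{(\lambda-\lambda_0)t}\tau^m.$$
By (21) and $|t-2m|\le2$, $h_t(y)$ converges locally uniformly on $\mathbb C$ to $e^{\kappa y^2}$ for some constant $\kappa$. On the range of integration,
$$|h_t(y)|\le e^{(1-r)t/2}r^m\le Ce^{-y^2/C}.$$
The limit function is even, so the principal value tends to $0$. The lower ray is treated in the same way. ∎

The first bound in (5) is also sharp. Let $f\ne0$ have compact spectral support in $(\frac12,\infty)$, and take $u=e^{-t/2}e^{it\sqrt{A-1/4}}f$. Then (b) gives $\|u(2n)-V_n(2n)\|\sim e^{-n}\|f\|=\omega_n(2n)\|f\|$.

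## 5. Proof of Theorem 3

Here $K$ may depend on $a$ and $b$, but not on $n$ or $t$. The implication $3\Rightarrow1$ is the case $n=0$ of (2).

**$1\Rightarrow2$.** Let $\varepsilon(t)=\sup_{\|U_0\|\le1}E(u;t)$. If (C) fails, choose $f_j\in X$ with $\|f_j\|=1$ and $|f_j|_a+|f_j|_b\to0$. The solutions $u^j$ with data $(0,f_j)$ satisfy
$$\langle (u^j)'(t),f_j\rangle=1-b(u^j(t),f_j)-\int_0^ta(u^j(t'),f_j)\,dt'.$$
By (3), the right side tends to $1$ for fixed $t$. Thus $\varepsilon(t)\ge1$ for every $t$, a contradiction.

Next fix $\delta>0$. Suppose there are real $y_j$ with $|y_j|\ge\delta$, and unit vectors $W_j=(w_j,z_j)\in\operatorname{dom}\mathcal L$, such that $(iy_j-\mathcal L)W_j\to0$. By Duhamel's formula, $e^{t\mathcal L}W_j-e^{iy_jt}W_j\to0$ for fixed $t$. Hence
$$\limsup_j\big(|w_j|_a^2+\|z_j\|^2\big)\le\varepsilon(t)\quad\text{for every }t,$$
and so $|w_j|_a+\|z_j\|\to0$.

Pair $(iy_j-\mathcal L)W_j$ with $W_j$ in the energy form and take real parts. This gives $|z_j|_b\to0$. Since $iy_jw_j-z_j\to0$ in $X$, we also get $\|w_j\|+|w_j|_b\to0$. This contradicts $\|W_j\|=1$.

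Thus $iy-\mathcal L$ is bounded below, uniformly for $|y|\ge\delta$. By (3), a spectral point on $i\mathbb R$ is a boundary point of the spectrum, and hence an approximate eigenvalue. Statement 2 follows.

**$2\Rightarrow3$ and the exponential estimate.** For sufficiently small $\eta>0$, $R(\lambda)$ exists and is bounded on
$$\{-\eta\le\operatorname{Re}\lambda\le1,\ |\operatorname{Im}\lambda|\ge\eta\}.$$
To see this, use the invertibility of $P$ for small $\lambda\in\Sigma$, a Neumann series near the rest of the imaginary axis, and (3) further to the right. Take $r_1=2\eta$, with $\eta$ so small that (10) holds on $\Lambda_1$.

We use the Plancherel argument from the proof of the Gearhart–Prüss theorem. Let $Y\in\mathcal H$ be a unit vector. By (3), the functions $y\mapsto R(1+iy)U_0$ and $y\mapsto R(1+iy)^*Y$ have $L^2(\mathbb R)$ norms at most $K$ and tend to $0$ at infinity. Laplace inversion gives
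$$t\langle U(t),Y\rangle=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=1}e^{\lambda t}\langle R(\lambda)U_0,R(\lambda)^*Y\rangle\,d\lambda.$$
In the region above, the resolvent identity gives $\|R(x+iy)U_0\|\le K\|R(1+iy)U_0\|$, and likewise for the adjoint.

We may therefore move the contour to $\Lambda_1$ together with the half-lines $\operatorname{Re}\lambda=-\eta$, $|\operatorname{Im}\lambda|\ge\eta$. By Cauchy–Schwarz, the half-lines contribute at most $Ke^{-\eta t}$. On $\Lambda_1$ we integrate by parts, using $R^2=-R'$. This gives
$$\|U(t)-U^{\rm low}(t)\|_{\mathcal H}\le Ke^{-\eta t}.$$

Now apply (11) with $n\ge1$. By (10), the first integral is at most $K^n\gamma_n$ in $\mathcal H$, and at most $K^n\gamma_{n+1/2}$ in the energy seminorm. On $\Lambda\setminus\Lambda_1$ we have $r\ge2\eta$, and (8) gives $\|T\|_{X\to X}\le Kr^2$. The bracket in the second integral thus has norm at most $K^nr^{2n}$. We conclude that
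$$\|U-\mathbf V_n\|_{\mathcal H}\le Ke^{-\eta t}+K^n(\gamma_n+\gamma_{2n+1}),$$
$$E(u-V_n;t)^{1/2}\le Ke^{-\eta t}+K^n(\gamma_{n+1/2}+\gamma_{2n+1}).$$
These bounds give (2) for $n\ge1$. The case $n=0$ then follows from (9).

Finally, let $n=\lceil\theta t\rceil$ and $t\ge1/\theta$. Then $n\le2\theta t$, so $\gamma_n\le(4\theta)^n$ and $\gamma_{2n+1}\le(12\theta)^{2n+1}$. For small $\theta$ we obtain
$$\|U-\mathbf V_n\|_{\mathcal H}\le Ke^{-\eta t}+2e^{-\theta t}.$$
The range $1\le t\le1/\theta$, where $n=1$, is absorbed into the constant. ∎

## References

[AGRS] A. Arnal, B. Gerhat, J. Royer, P. Siegl, *Semigroup decay for the wave equation with unbounded damping*, arXiv:2603.21805.

[B] M. V. Berry, *Uniform asymptotic smoothing of Stokes's discontinuities*, Proc. R. Soc. Lond. A 422 (1989).

[CH] R. Chill, A. Haraux, *An optimal estimate for the difference of solutions of two abstract evolution equations*, J. Differential Equations 193 (2003).

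[IN] R. Ikehata, K. Nishihara, *Diffusion phenomenon for second order linear evolution equations*, Studia Math. 158 (2003).

[KK] I. S. Kac, M. G. Krein, *R-functions: analytic functions mapping the upper halfplane into itself*, Amer. Math. Soc. Transl. (2) 103 (1974).

[KLT] S. Król, Y. Latushkin, Y. Tomilov, *Diffusion phenomena for evolution equations*, arXiv:2611.14951.

[N] H. Nishiyama, *Remarks on the asymptotic behavior of the solution of an abstract damped wave equation*, arXiv:1505.01794.

[RTY] P. Radu, G. Todorova, B. Yordanov, *The generalized diffusion phenomenon and applications*, SIAM J. Math. Anal. 48 (2016).

[S1] M. Sobajima, *Higher order asymptotic expansion of solutions to abstract linear hyperbolic equations*, Math. Ann. 380 (2021); arXiv:1912.00217.

[S2] M. Sobajima, *Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications*, arXiv:2410.19366.

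[SW] M. Sobajima, Y. Wakasugi, *Asymptotic expansion of solutions to the wave equation with space-dependent damping*, arXiv:2203.06360.

[T] H. Takeda, *Higher-order expansion of solutions for a damped wave equation*, Asymptot. Anal. 94 (2015).
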